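\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\sH}{\mathscr H}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sS}{\mathscr S}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\Eu}{\operatorname{Eu}}

\title{Homological Projective Duality and the Mukai Flop}
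\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hochschild homology attaches to a smooth proper category over $\PP V$ a complex of sheaves on $T^*\PP V$. We show that this construction takes Homological Projective duality to the Kawamata--Namikawa equivalence of the Mukai flop, up to a term on the zero section given by the Lefschetz center. For admissible subcategories of varieties the sheaves are Lagrangian, and their intersections compute the Hochschild homology of transverse fiber products. It follows that the Pl\"ucker formula for HP-duals of Jiang, Leung and Xie is equivalent to the topological Pl\"ucker formula for arbitrary projective varieties. We also prove a relative version.
\end{abstract}

\maketitle

\section{Introduction}

Classical projective duality has two homological refinements. Let $V$ be a vector space of dimension $N=n+1$, and put $P=\PP V$, $P^*=\PP V^*$.

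The first is Kuznetsov's Homological Projective duality (HP-duality) \cite{Kuz}. It assigns to a category $\A$ over $P$ with a Lefschetz decomposition
\begin{equation}\label{lef}
\A=\langle \A_0,\A_1(1),\ldots,\A_{i-1}(i-1)\rangle,\qquad \A_0\supset\A_1\supset\cdots\supset\A_{i-1},
\end{equation}
a category $\A^\natural$ over $P^*$. Jiang, Leung and Xie \cite{JLX}, and Kuznetsov and Perry \cite{KP}, extended the main theorem of the theory from linear sections to fiber products. For HP-dual pairs $(X,Y)$ and $(T,S)$ with smooth transverse fiber products, it is deduced in \cite{JLX} that
\begin{equation}\label{cat}
\chi(X\times_PT)-\frac{\chi(X)\chi(T)}{N}=\chi(Y\times_{P^*}S)-\frac{\chi(Y)\chi(S)}{N}.
\end{equation}

The second is the Mukai flop $T^*P\dashrightarrow T^*P^*$. It takes the conormal variety of $Z\subset P$ to that of the dual variety $Z^\vee$, and it induces a derived equivalence \cite{Kaw,Nam}. The study of Lagrangian intersections under the flop \cite{Leu,CL} gives, for $Z,W\subsetneq P$ in general position,
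\begin{equation}\label{top}
\chi(\Eu_Z\Eu_W)-\frac{\chi(\Eu_Z)\chi(\Eu_W)}{N}
=(-1)^{e}\Big(\chi(\Eu_{Z^\vee}\Eu_{W^\vee})-\frac{\chi(\Eu_{Z^\vee})\chi(\Eu_{W^\vee})}{N}\Big).
\end{equation}
Here $\Eu$ is the local Euler obstruction, and $e$ is the sum of the dimensions of $Z,W,Z^\vee,W^\vee$.

The two formulas look alike but concern different objects. An HP-dual depends on \eqref{lef}, is usually noncommutative, and need not even have the same support as the classical dual. The following problem was raised in \cite[\S1]{JLX}.

\medskip\noindent\textbf{Question.} How is HP-duality related to Lagrangian intersections and the Mukai flop?

\medskip
We show that the equivalence of the flop is the Hochschild homology of HP-duality. The Hochschild homology of a category $\A$ over a smooth variety $B$ is a sheaf of modules over the differential forms on $B$. Its Koszul dual is a complex $\sL(\A)$ on $T^*B$, where the fiber coordinates are given degree $2$. For a smooth subvariety $X\subset B$, this complex is the pullback of $\omega_X[\dim X]$ to the conormal bundle. Let $\Psi$ be the Kawamata--Namikawa equivalence followed by $\otimes\,\omega_{P^*}[n]$.

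\begin{main}[Thm. \ref{thm:main}, Thm. \ref{thm:int}]
Let $\A$ be a smooth and proper category which is linear over $P$.
\begin{enumerate}
\item For every Lefschetz decomposition \eqref{lef} there is an exact triangle on $T^*P^*$
$$\Psi(\sL(\A))\longrightarrow \HH_\bullet(\A_0)\otimes\omega_{P^*}[n]\longrightarrow \sL(\A^\natural)\xrightarrow{[1]},$$
whose middle term is placed on the zero section.
\item Let $\B$ be another such category. If the supports of $\sL(\A)$ and $\sL(\B)$ meet only in the zero section, then
$$\HH_\bullet(\A\otimes_P\B)\simeq R\Gamma\big(T^*P,\ \sL(\A)\otimes a^*\sL(\B)\otimes\omega_P^{-1}\big)[-n],$$
where $a$ is multiplication by $-1$ on the fibers.
\end{enumerate}
\end{main}

Neither $\A$ nor $\A^\natural$ is assumed to come from a variety. The triangle shows that the choice of Lefschetz decomposition affects $\sL(\A^\natural)$ only along the zero section. It also gives a duality between twisted cohomology groups of $\sL(\A)$ and $\sL(\A^\natural)$ with no correction term (Cor. \ref{cor:twist}).

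\medskip\noindent\textbf{Strategy of proof.} There are two steps.
\begin{enumerate}
\item \textbf{Radon transform.} Additivity and base change express the Hochschild homology of $\A^\natural$ through an integral transform. Its kernel is the ideal of differential forms on $P\times P^*$ which restrict to zero on the incidence quadric $Q$ (\S\ref{sec:radon}).
\item \textbf{The logarithmic Koszul complex.} This ideal is $\Omega^\bullet(\log Q)(-Q)$, so its Koszul dual resolves the common zero scheme of the logarithmic vector fields. These vector fields are generated by $\mathfrak{sl}(V)$. Hence the zero scheme is the fiber product of the two moment maps, which is the kernel of the flop (\S\ref{sec:log}).
\end{enumerate}

\noindent\textbf{Pl\"ucker formula.} If $\A$ is an admissible subcategory of a smooth projective variety over $P$, then $\sL(\A)$ has Lagrangian support and defines a cycle $\CC(\A)$. The flop exchanges $\CC(\A)$ and $(-1)^N\CC(\A^\natural)$ modulo the zero section. Both \eqref{cat} and \eqref{top} then say that the flop preserves the intersection form on the orthogonal complement of the zero section, and each implies the other (Thm. \ref{thm:plucker}).

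\medskip\noindent\textbf{Related works.} The sheaf of Hochschild homology is the categorified Chern character of To\"en and Vezzosi, see \cite{TV,HSS,HSSS}. For constructible sheaves, the relation between the Radon transform and projective duality is due to Brylinski \cite{Bry}. Cautis, Dodd and Kamnitzer \cite{CDK} obtain the kernels of Mukai flops as associated graded sheaves of Hodge modules, and our second step is a Hochschild counterpart of their idea. HP-duality is described by Landau--Ginzburg models and variation of GIT in \cite{BDF,Ren}. A Radon transform for perverse schobers is conjectured in \cite{Oki}. We do not know an earlier statement which compares the HP-dual of an arbitrary Lefschetz category with the flop.

Our answer has two limitations. It concerns Hochschild homology, and we do not lift the flop to a $2$-category of Lagrangians. Also, we prove that the support of $\sL(\A)$ is Lagrangian only for admissible subcategories of varieties.

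\medskip\noindent\textbf{Conventions.} We work over $\mathbb C$, and $N\ge3$. The varieties $B,B',X,Y$ are smooth and projective, and $D(X)$ is the bounded derived category. Categories are small, stable and idempotent complete, and ``smooth and proper'' refers to $\mathbb C$. Functors are derived. We put $\chi(\A)=\sum(-1)^k\dim\HH_k(\A)$.

\section{Preliminaries}

\subsection{Linear categories and HP-duality}
A \textbf{$B$-linear category} is a module category over $D(B)$; see \cite{Per}. We write $\otimes_B$ for the tensor product over $D(B)$, and $\A_Y=\A\otimes_BD(Y)$ for a morphism $Y\to B$. We call $\A$ \textbf{geometric} if it is a $B$-linear admissible subcategory of $D(X)$ for some $X\to B$.

Let $Q\subset P\times P^*$ be the incidence quadric, and let $\A$ be $P$-linear with a decomposition \eqref{lef} into admissible subcategories. By \cite[Lem. 5.3]{Kuz} and \cite{Per}, the restriction $\A\otimes D(P^*)\to\A_Q$ is fully faithful on $\A_k(k)\otimes D(P^*)$ for each $k\ge1$. The \textbf{HP-dual} $\A^\natural$ is defined by the resulting $P^*$-linear semiorthogonal decomposition
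\begin{equation}\label{sod}
\A_Q=\langle\A^\natural,\ \A_1(1)\otimes D(P^*),\ldots,\A_{i-1}(i-1)\otimes D(P^*)\rangle.
\end{equation}
Since $Q\to P$ is a $\PP^{N-2}$-bundle, $\A^\natural$ is smooth and proper, or geometric, whenever $\A$ is. Taking Euler characteristics in \eqref{sod} gives
\begin{equation}\label{sum}
\chi(\A)+\chi(\A^\natural)=N\chi(\A_0).
\end{equation}

\subsection{Hochschild homology over a base}
Put $\Lambda_B=\bigoplus_p\Omega_B^p[p]$, a sheaf of commutative dg algebras with zero differential. For $U\subset B$ affine, the Hochschild--Kostant--Rosenberg map $\HH_\bullet(U)\to\Lambda_B(U)$ is a natural quasi-isomorphism of commutative dg algebras. Thus $\HH_\bullet(\A_U)$, taken over $\mathbb C$, is a $\Lambda_B(U)$-module.

\begin{lemma}[cf. \cite{TV,HSS,HSSS}]\label{lem:HH}
The assignment $U\mapsto\HH_\bullet(\A_U)$ is a quasi-coherent dg $\Lambda_B$-module $\sH_B(\A)$, functorial in $\A$. It has the following properties.
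\begin{enumerate}
\item For a $B$-linear semiorthogonal decomposition, the inclusions identify $\sH_B(\A)$ with the direct sum of the modules of the components.
\item $\sH_B(\A\otimes_B\B)\simeq\sH_B(\A)\otimes_{\Lambda_B}\sH_B(\B)$. For $p:Y\to B$ we have $\sH_Y(\A_Y)\simeq p^*\sH_B(\A)\otimes_{p^*\Lambda_B}\Lambda_Y$.
\item If $\A$ is $X$-linear and $f:X\to B$ is a morphism, then $\sH_B(\A)\simeq f_*\sH_X(\A)$. In particular, $R\Gamma(X,\sH_X(\A))\simeq\HH_\bullet(\A)$.
\item If $\A$ is smooth and proper, then $\sH_B(\A)$ has bounded coherent cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
For flat dg categories $\A,\B$ over a commutative ring $R$, the cyclic bar construction of $\A\otimes_R\B$ is, in simplicial degree $k$, the tensor product of those of $\A$ and $\B$ over $R^{\otimes(k+1)}$. Therefore
$$\HH_\bullet(\A\otimes_R\B)\simeq\HH_\bullet(\A)\otimes_{\HH_\bullet(R)}\HH_\bullet(\B).$$
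This gives quasi-coherence and (2). Statement (1) is the additivity of Hochschild homology, and (3) is its Zariski descent.

For (4), let $U=\operatorname{Spec}R$. Then $\A_U$ is the category of perfect modules over a dg $R$-algebra $A$. It is smooth over $\mathbb C$, being a localization of $\A$. The sheaves of morphisms of $\A$ on $B$ have finite-dimensional cohomology after tensoring with any perfect complex, so they are perfect. Thus $A$ is perfect over $R$. By smoothness, $A\otimes_{A^{op}\otimes A}A$ is a retract of a finite extension of shifts of $A$, so it is perfect over $R$ too.
\end{proof}

A $\Lambda_B$-module with bounded coherent cohomology can be represented by a bounded complex of vector bundles with an action of $\Lambda_B$. Indeed, resolve it by modules induced from vector bundles and truncate in a sufficiently negative degree. We always use such representatives.

\subsection{Koszul duality}
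For a vector bundle $\E$ of rank $b$, put $\Lambda=\Sym(\E[1])$ and $\sS=\Sym(\E^\vee[-2])$. Let $e_r$ and $\xi_r$ be dual local frames of $\E$ and $\E^\vee$. For a bounded below dg $\Lambda$-module $M$, define the dg $\sS$-module
$$\kappa(M)=\Big(M\otimes_{\sO}\sS,\ d_M+\sum_re_r\otimes\xi_r\Big).$$
It computes $R\mathcal Hom_\Lambda(\sO,M)$. The functor $\kappa$ is an equivalence from $\Lambda$-modules with bounded coherent cohomology to perfect $\sS$-modules \cite{BGG,MR}.

\begin{lemma}\label{lem:norm}
Let $M$ be a bounded dg $\Lambda$-module whose underlying graded module is locally of the form $\Lambda\otimes_\sO M_0$. Then the action of $\det\E\subset\Lambda$ gives a quasi-isomorphism
$$\det\E[b]\otimes(M/\E M)\longrightarrow\kappa(M).$$
\end{lemma}

\begin{proof}
Filter by the degree in $M$ plus the polynomial degree in $\sS$. This filtration is finite in each total degree, and $d_M$ vanishes on the associated graded complex. We are reduced to $M=\Lambda\otimes M_0$ with zero differential. The claim follows because the Koszul complex $\kappa(\Lambda)$ is locally homotopy equivalent over $\sO$ to its subcomplex $\det\E[b]\otimes1$.
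\end{proof}

For $\E=\Omega_B$ we write $\kappa_B$ and $\sS_B=\Sym(T_B[-2])$. A \textbf{dg sheaf on $T^*B$} is a perfect $\sS_B$-module $F$. Its even and odd cohomology are coherent $\mathbb G_m$-equivariant sheaves $H^{ev}(F)$ and $H^{odd}(F)$ on $T^*B$. The union of their supports is a conic closed set $\Supp F$.

\subsection{The Mukai flop}\label{sec:flop}
Let $\mu:T^*P\to\mathfrak{sl}(V)^*$ and $\mu':T^*P^*\to\mathfrak{sl}(V)^*$ be the moment maps, and let
$$\Gamma=T^*P\times_{\mathfrak{sl}(V)^*}T^*P^*.$$
Away from the zero sections, $\Gamma$ is the graph of an isomorphism $\ell$. By biduality, $\ell$ takes the conormal variety $T^*_ZP$ to $T^*_{Z^\vee}P^*$.

\begin{theorem}[Kawamata \cite{Kaw}, Namikawa \cite{Nam}]
The Fourier--Mukai functor $\Phi$ with kernel $\sO_\Gamma$ is an equivalence between the bounded derived categories of coherent sheaves on $T^*P$ and $T^*P^*$.
\end{theorem}

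The kernel $\sO_\Gamma$, its adjoint and the adjunction maps are $\mathbb G_m$-equivariant. Placing weight $s$ in degree $2s$, we get an equivalence of categories of dg sheaves, also denoted by $\Phi$. We put $\Psi(F)=\Phi(F)\otimes\omega_{P^*}[n]$.

\section{Main results}

\subsection{Preparations}

\begin{definition}
For a smooth and proper $B$-linear category $\A$, we define the dg sheaf $\sL(\A)=\kappa_B(\sH_B(\A))$ on $T^*B$. We call $\A$ and $\B$ \textbf{transverse} if $\Supp\sL(\A)\cap\Supp\sL(\B)$ lies in the zero section.
\end{definition}

\begin{proposition}\label{prop:lag}
If $X\subset B$ is a smooth subvariety, then
$$\sL(D(X))\simeq\omega_X[\dim X]\otimes\Sym(N_{X/B}[-2]).$$
If $\A$ is geometric, then every irreducible component of $\Supp\sL(\A)$ is Lagrangian.
\end{proposition}

\begin{proof}
Let $f:X\to B$ be a morphism. By Lem. \ref{lem:HH}(3), $\sL(D(X))$ is the direct image of the Koszul complex on $X\times_BT^*B$ of the section $(x,\beta)\mapsto df_x^*\beta$ of $\Omega_X$. For an embedding this section is regular, with zero scheme the conormal bundle. This proves the first claim.

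In general this direct image is the associated graded complex of the filtered $\mathscr D$-module direct image $f_+\omega_X$ \cite{Lau}. By Saito \cite[Thm. 5.3.1, Lem. 5.1.13]{Sai}, the latter is strict, and the associated graded modules of its cohomology are Cohen--Macaulay with Lagrangian support. The support of a direct summand of such a module is a union of components of its support. Now apply Lem. \ref{lem:HH}(1).
\end{proof}

For geometric $\A$, the \textbf{characteristic cycle} $\CC(\A)$ is the cycle of $H^{ev}(\sL(\A))$ minus the cycle of $H^{odd}(\sL(\A))$. It is an integral combination of conormal varieties. For $X\subset B$ we have $\CC(D(X))=(-1)^{\dim X}[T^*_XB]$.

\subsection{Radon transform}\label{sec:radon}
Consider morphisms $B\xleftarrow{p}Y\xrightarrow{q}B'$ and a divisor $Q\subset Y$, such that both $Y$ and $Q$ are smooth over $B$. Put
$$I=\ker(\Lambda_Y\to\Lambda_Q)=\bigoplus_k\Omega^k_Y(\log Q)(-Q)[k].$$
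The smoothness assumption says that $p^*\Omega_B$ is a subbundle of $\Omega_Y(\log Q)$. Hence $I$ is locally free over $p^*\Lambda_B$. We define a functor from $\Lambda_B$-modules to $\Lambda_{B'}$-modules by
$$R(M)=q_*(p^*M\otimes_{p^*\Lambda_B}I).$$
It preserves modules with bounded coherent cohomology.

\begin{proposition}\label{prop:radon}
Let $B=P$, $B'=P^*$ and $Y=P\times P^*$, and let $Q$ be the incidence quadric. For $\A$ as in \eqref{lef} there is an exact triangle of $\Lambda_{P^*}$-modules
$$R(\sH_P(\A))\longrightarrow\HH_\bullet(\A_0)\otimes\Lambda_{P^*}\xrightarrow{\ \gamma\ }\sH_{P^*}(\A^\natural)\xrightarrow{[1]},$$
where $\gamma$ is induced by restriction to $Q$ followed by projection to $\A^\natural$.
\end{proposition}

\begin{proof}
Put $M=\sH_P(\A)$. By Lem. \ref{lem:HH}(2) and (3), the restriction functor $\A_Y\to\A_Q$ induces on $\sH_{P^*}$ the natural map
$$\rho:\ q_*(p^*M\otimes_{p^*\Lambda_P}\Lambda_Y)\longrightarrow q_*(p^*M\otimes_{p^*\Lambda_P}\Lambda_Q).$$
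Its fiber is $R(M)$. On the other hand, Lem. \ref{lem:HH}(1) applied to \eqref{lef} and \eqref{sod} writes $\rho$ as a map
$$\bigoplus_{k\ge0}\HH_\bullet(\A_k)\otimes\Lambda_{P^*}\longrightarrow\sH_{P^*}(\A^\natural)\oplus\bigoplus_{k\ge1}\HH_\bullet(\A_k)\otimes\Lambda_{P^*}.$$
The components of \eqref{sod} with $k\ge1$ are embedded by the restriction functor. So on the corresponding summands $\rho$ is the inclusion. Dividing source and target by these summands does not change the fiber, and it turns $\rho$ into $\gamma$.
\end{proof}

\subsection{The logarithmic Koszul complex}\label{sec:log}
We return to the general situation of \S\ref{sec:radon}. Let $\mathcal T$ be the total space of $p^*\Omega_B\oplus q^*\Omega_{B'}$ over $Y$, with points $(y,\alpha,\beta)$. The pullback of $\Omega_Y(\log Q)$ to $\mathcal T$ has the section
$$\sigma=dq^*\beta-dp^*\alpha.$$
Let $\Gamma_\sigma\subset\mathcal T$ be its zero scheme. We regard $\sO_{\Gamma_\sigma}$ as a graded quotient of $p^*\sS_B\otimes q^*\sS_{B'}$.

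\begin{proposition}\label{prop:kernel}
If $\sigma$ is a regular section, then for every $M$ with bounded coherent cohomology there is a natural isomorphism
$$\kappa_{B'}(R(M))\simeq q_*\big(p^*\kappa_B(M)\otimes_{p^*\sS_B}\sO_{\Gamma_\sigma}\otimes\omega_{Y/B}\big)[\dim Y-\dim B].$$
\end{proposition}

\begin{proof}
Let $b=\dim B$, and let $e_r,\xi_r$ and $e'_s,\xi'_s$ be dual local frames on $B$ and $B'$. Put $F=p^*M\otimes_{\sO_Y}I$. A form $e\in p^*\Omega_B$ acts on $F$ through either factor, by operators $e^M$ and $e^I$ which obey the Koszul sign rule. Let $p^*\Lambda_B$ act on $F$ by the differences $e^M-e^I$.

The coinvariants of this action are $p^*M\otimes_{p^*\Lambda_B}I$. Over an exterior algebra, the tensor product of any module with a free module is induced. Since $I$ is locally free, Lem. \ref{lem:norm} gives a quasi-isomorphism
$$p^*\omega_B[b]\otimes(p^*M\otimes_{p^*\Lambda_B}I)\longrightarrow\Big(F\otimes p^*\sS_B,\ d_M+\sum_r(e_r^M-e_r^I)\xi_r\Big).$$
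It is linear over $q^*\Lambda_{B'}$, which acts through $I$. Both sides are bounded below, so it remains a quasi-isomorphism after applying $\kappa$ for the bundle $q^*\Omega_{B'}$. The target then becomes $F\otimes p^*\sS_B\otimes q^*\sS_{B'}$, with differential
$$\Big(d_M+\sum_re_r^M\xi_r\Big)+\Big(\sum_s(e'_s)^I\xi'_s-\sum_re_r^I\xi_r\Big).$$
The second bracket is exterior multiplication by $\sigma$. So this complex is
$$p^*\kappa_B(M)\otimes_{p^*\sS_B}\K,\qquad\K=\big(I\otimes p^*\sS_B\otimes q^*\sS_{B'},\ \sigma\wedge\big).$$
The tensor product is already derived, since $\K$ has a finite filtration with locally free quotients.

Now $\K$ is the Koszul complex of $\sigma$ twisted by $\sO(-Q)$, and the top term of $I$ is $\omega_Y[\dim Y]$. As $\sigma$ is regular, $\K\simeq\sO_{\Gamma_\sigma}\otimes\omega_Y[\dim Y]$. Tensor with $p^*\omega_B^{-1}[-b]$ and apply $q_*$. By the projection formula the source becomes $\kappa_{B'}(R(M))$, which proves the claim.
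\end{proof}

\begin{lemma}\label{lem:flop}
For the incidence quadric $Q\subset Y=P\times P^*$, the section $\sigma$ is regular and $\Gamma_\sigma=\Gamma$ as schemes. Moreover,
\begin{equation}\label{pieces}
\sO_\Gamma=\sO_Y\oplus\bigoplus_{s\ge1}\sO_Q(s,s)[-2s].
\end{equation}
\end{lemma}

\begin{proof}
The map $(\alpha,\beta)\mapsto(-\alpha,\beta)$ identifies $\mathcal T$ with $T^*Y$. Choose local coordinates $y_r$ on $Y$ with $Q=\{y_1=0\}$, and let $\eta_r$ be the fiber coordinates. Then $\sigma$ has components $y_1\eta_1,\eta_2,\ldots,\eta_{2n}$. These form a regular sequence. For $s\ge1$ the quotient in weight $s$ is $N_{Q/Y}^{\otimes s}=\sO_Q(s,s)$, which gives \eqref{pieces}.

We claim that $\mathfrak{sl}(V)\otimes\sO_Y\to T_Y(-\log Q)$ is surjective. This is clear on $Y\setminus Q$, which is a single orbit. The divisor $Q$ is also an orbit, so at $(x,H)\in Q$ the image surjects onto the tangent space of $Q$. It remains to reach $y_1\partial/\partial y_1$. An element of the stabilizer maps to this vector times its eigenvalue on the normal line $x^\vee\otimes V/H$. A suitable traceless diagonal matrix has different eigenvalues on $x$ and $V/H$, which proves the claim.

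Hence the ideal of $\Gamma_\sigma$ is generated by the functions $\sigma(v)=\mu'(\beta)(v)-\mu(\alpha)(v)$ for $v\in\mathfrak{sl}(V)$. These are the equations of $\Gamma$.
\end{proof}

\subsection{Main result}

\begin{theorem}[HP-duality and the Mukai flop]\label{thm:main}
Let $\A$ be a smooth and proper $P$-linear category with a Lefschetz decomposition \eqref{lef}.
\begin{enumerate}
\item There is an exact triangle of dg sheaves on $T^*P^*$
$$\Psi(\sL(\A))\longrightarrow\HH_\bullet(\A_0)\otimes\omega_{P^*}[n]\longrightarrow\sL(\A^\natural)\xrightarrow{[1]}.$$
\item Away from the zero section, $\sL(\A^\natural)\simeq\ell_*\sL(\A)\otimes\omega_{P^*}[N]$.
\item If $\A$ is geometric, then $\CC(\A^\natural)\equiv(-1)^N\ell_*\CC(\A)$ modulo $[P^*]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Prop. \ref{prop:kernel} and Lem. \ref{lem:flop} we have $\kappa_{P^*}\circ R\simeq\Psi\circ\kappa_P$. By Lem. \ref{lem:norm} we have $\kappa_{P^*}(\Lambda_{P^*})\simeq\omega_{P^*}[n]$. So (1) follows by applying $\kappa_{P^*}$ to Prop. \ref{prop:radon}.

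The complement of the zero section is covered by the open sets $\{\mu'(v)\ne0\}$ for $v\in\mathfrak{sl}(V)$. Inverting $\mu'(v)$ kills the middle term of the triangle, and it replaces $\Gamma$ by the graph of $\ell$ over $\{\mu(v)\neq0\}$. This gives (2). Statement (3) follows by taking cycles.
\end{proof}

\subsection{Intersections}

\begin{theorem}\label{thm:int}
Let $\A$ and $\B$ be transverse smooth and proper $B$-linear categories, and let $b=\dim B$. Then
$$\HH_\bullet(\A\otimes_B\B)\simeq R\Gamma\big(B,\ \sL(\A)\otimes_{\sS_B}a^*\sL(\B)\otimes\omega_B^{-1}\big)[-b],$$
and this space is finite-dimensional. If $\A$ and $\B$ are geometric, then
\begin{equation}\label{index}
\chi(\A\otimes_B\B)=(-1)^b\,\CC(\A)\cdot\CC(\B).
\end{equation}
\end{theorem}

\begin{proof}
Put $M=\sH_B(\A)$ and $M'=\sH_B(\B)$. Let $\Lambda_B$ act on $F=M\otimes_{\sO_B}M'$ by the difference of the two actions. The definition of $\kappa_B$ and Lem. \ref{lem:HH}(2) give
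$$\kappa_B(F)=\sL(\A)\otimes_{\sS_B}a^*\sL(\B),\qquad\sO_B\otimes_{\Lambda_B}F\simeq M\otimes_{\Lambda_B}M'\simeq\sH_B(\A\otimes_B\B).$$

By transversality, $\kappa_B(F)$ is supported on the zero section, so its cohomology is bounded. Locally it therefore lies in the thick subcategory generated by $\sO_B$, which is a shift of $\kappa_B(\Lambda_B)$. Since $\kappa_B$ is an equivalence, $F$ is a perfect $\Lambda_B$-module. For perfect modules the natural map
$$R\mathcal Hom_{\Lambda_B}(\sO_B,\Lambda_B)\otimes_{\Lambda_B}F\longrightarrow R\mathcal Hom_{\Lambda_B}(\sO_B,F)$$
is an isomorphism. It reads $\omega_B[b]\otimes\sH_B(\A\otimes_B\B)\simeq\kappa_B(F)$. Tensoring with $\omega_B^{-1}[-b]$ and taking global sections proves the first claim.

The K\"unneth spectral sequence computes the cohomology of $\kappa_B(F)$ from the Tor sheaves on $T^*B$ of the cohomology sheaves of $\sL(\A)$ and $a^*\sL(\B)$. In the geometric case these cohomology sheaves have dimension $b$, and their supports meet in a compact set. By Riemann--Roch, the alternating sum of the Euler characteristics of the Tor sheaves is the intersection number of the cycles. It is unchanged by twisting with a line bundle. Finally, $a$ fixes conic cycles, and the shift contributes the sign $(-1)^b$.
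\end{proof}

Two geometric categories over $P$ become transverse after one of them is moved by a general element of $\mathrm{GL}(V)$. Indeed, the projectivized supports have dimension $n-1$ in the homogeneous space $\PP(T^*P)$ of dimension $2n-1$, so Kleiman's theorem applies. By Thm. \ref{thm:main}(2), two Lefschetz categories are transverse if and only if their HP-duals are.

\section{Applications}

\subsection{Pl\"ucker formula}
Let $C,D$ be conic Lagrangian cycles in $T^*P$. Put $\langle C,D\rangle=(-1)^nC\cdot gD$ for a general $g\in\mathrm{GL}(V)$. By conservation of number, one may take any $g$ for which $C$ and $gD$ meet only in the zero section. We have $\langle[P],[P]\rangle=N$. So the bilinear form
$$\Pl(C,D)=\langle C,D\rangle-\frac{\langle C,[P]\rangle\,\langle[P],D\rangle}{N}$$
depends only on $C$ and $D$ modulo $[P]$. We use the same notation on $T^*P^*$.

\begin{theorem}\label{thm:plucker}
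The following statements hold, and each implies the others.
\begin{enumerate}
\item For all transverse geometric Lefschetz categories $\A,\B$ over $P$,
$$\chi(\A\otimes_P\B)-\frac{\chi(\A)\chi(\B)}N=\chi(\A^\natural\otimes_{P^*}\B^\natural)-\frac{\chi(\A^\natural)\chi(\B^\natural)}N.$$
\item $\Pl(C,D)=\Pl(\ell_*C,\ell_*D)$ for all conic Lagrangian cycles $C,D$.
\item Formula \eqref{top} holds for all irreducible $Z,W\subsetneq P$ in general position.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply \eqref{index} to the pairs $(\A,\B)$, $(\A,D(P))$ and $(D(P),\B)$. This shows that the left side of (1) is $\Pl(\CC(\A),\CC(\B))$. By Thm. \ref{thm:main}(3), the right side is $\Pl(\ell_*\CC(\A),\ell_*\CC(\B))$. So (2) implies (1).

Conversely, let $X\to Z$ be a resolution of a subvariety of $P$. The category $D(X)$ has the Lefschetz decomposition of length one. By Prop. \ref{prop:lag} and its proof, $\CC(D(X))$ is $\pm[T^*_ZP]$ plus a combination of conormal varieties of smaller subvarieties. By induction on $\dim Z$, these cycles generate the group of conic Lagrangian cycles. Applying (1) to general translates and using bilinearity, we get (2).

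The characteristic cycle of the function $\Eu_Z$ is $(-1)^{\dim Z}[T^*_ZP]$. The microlocal intersection formula \cite{Sch} says that, in general position,
$$\chi(\Eu_Z\Eu_W)=(-1)^{\dim Z+\dim W}\langle[T^*_ZP],[T^*_WP]\rangle.$$
Thus (3) is (2) for irreducible cycles, and the two are equivalent.

It remains to prove (2), which we do in the spirit of \cite{Leu,CL}. Let $F,G$ be complexes on $T^*P$ with conic Lagrangian supports meeting only in the zero section. By Riemann--Roch, their Euler pairing $\chi(F,G)$ is the pairing $\langle\ ,\ \rangle$ of their cycles. The equivalence $\Phi$ preserves $\chi$ and acts on cycles by $\ell_*$ modulo $[P^*]$. The cycle of $\Phi(\sO_P)$ is $m[P^*]$ with $m^2N=N$, so $m=\pm1$. Hence $\Phi$ preserves $\Pl$.
\end{proof}

For HP-dual varieties, statement (1) is \eqref{cat}.

\subsection{Duality of twisted cohomology}

\begin{corollary}\label{cor:twist}
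Let $\A$ be as in Thm. \ref{thm:main}. For positive integers $j,k$ with $j+k=N$,
$$R\Gamma\big(P,\sL(\A)(j)\big)[-j]\simeq R\Gamma\big(P^*,\sL(\A^\natural)(k)\big)[-k].$$
\end{corollary}

\begin{proof}
The line bundle $\omega_{P^*}(k)=\sO(-j)$ has no cohomology. So the triangle of Thm. \ref{thm:main} and the projection formula give
$$R\Gamma(\sL(\A^\natural)(k))\simeq R\Gamma\big(\sL(\A)\otimes_{\sS_P}p_*\sO_\Gamma(0,-j)\big)[N].$$
We compute the direct image from \eqref{pieces}. First, $p_*\sO_Y(0,-j)=0$. The fibers of $Q\to P$ are projective spaces of dimension $n-1$, so $p_*\sO_Q(s,s-j)=0$ for $1\le s<j$. For $s\ge j$ we have $p_*\sO_Q(s,s-j)=\Sym^{s-j}T_P\otimes\sO(j)$, and $T_P=p_*\sO_Q(1,1)$ acts by multiplication. Hence $p_*\sO_\Gamma(0,-j)\simeq\sS_P(j)[-2j]$. Since $N-2j=k-j$, the claim follows.
\end{proof}

\subsection{Examples}

\begin{example}[Smooth subvarieties]
Let $X\subsetneq P$ be smooth and connected, with any Lefschetz decomposition. Away from the zero section, $\sL(D(X)^\natural)$ is a shifted line bundle on the conormal variety of $X^\vee$. Thus
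$$\CC(D(X)^\natural)\equiv(-1)^{N+\dim X}[T^*_{X^\vee}P^*]\pmod{[P^*]},$$
however singular $X^\vee$ may be. This is a microlocal counterpart of Kuznetsov's description of $X^\vee$ as the set of critical values of the HP-dual \cite[Thm. 7.9]{Kuz}. If the HP-dual is a subvariety $Y\subset P^*$, then Cor. \ref{cor:twist} reads
$$\bigoplus_sR\Gamma(\omega_X(j)\otimes\Sym^sN_{X/P})[\dim X-2s-j]\simeq\bigoplus_sR\Gamma(\omega_Y(k)\otimes\Sym^sN_{Y/P^*})[\dim Y-2s-k].$$
\end{example}

\begin{example}[Pfaffian--Grassmannian duality]
Let $X=\mathrm{Gr}(2,2m+1)$ with $m\ge2$, so that $N=\chi(X)=m(2m+1)$. Its standard Lefschetz decomposition has $\chi(\A_0)=m$. The HP-dual is supported on the Pfaffian variety $X^\vee$, which has dimension $N-4$ \cite{RS}. The zero section therefore does not occur in its characteristic cycle, and this cycle is that of $\Eu_{X^\vee}$. By \eqref{index} and \eqref{sum},
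$$\chi(\Eu_{X^\vee})=\chi(D(X)^\natural)=(m-1)N.$$
For $m=3$ this identifies the number $42$, found in \cite{JLX} for the noncommutative Pfaffian, with the Euler--Mather characteristic of the singular one.
\end{example}

\section{Relative version}

Let $E$ be a vector bundle of rank $N$ on a smooth projective variety $\Sigma$ of dimension $d$. In this section $P=\PP(E)$, $P^*=\PP(E^*)$ and $Y=P\times_\Sigma P^*$, and $Q\subset Y$ is the relative incidence quadric. A $\Sigma$-linear Lefschetz decomposition of a $P$-linear category $\A$ defines a relative HP-dual $\A^\natural$ by \eqref{sod}, with tensor products taken over $\Sigma$; see \cite[\S5]{JLX} and \cite{Per}. With $\sigma$ as in \S\ref{sec:log}, put
$$\Psi_\Sigma(F)=q_*\big(p^*F\otimes_{p^*\sS_P}\sO_{\Gamma_\sigma}\big)\otimes\omega_{P^*/\Sigma}[n].$$

\begin{theorem}
If $\A$ is smooth and proper, there is an exact triangle of dg sheaves on $T^*P^*$
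$$\Psi_\Sigma(\sL(\A))\longrightarrow\sL(\A_0\otimes_\Sigma D(P^*))\longrightarrow\sL(\A^\natural)\xrightarrow{[1]}.$$
\end{theorem}

\begin{proof}
Up to the sign of $\alpha$, the zero set of $\sigma$ is the union of the conormal bundles of $Y$ and $Q$ in $P\times P^*$. Both have dimension $2(n+d)=\dim\mathcal T-\dim Y$. So $\sigma$ is regular, and Prop. \ref{prop:kernel} gives $\kappa_{P^*}\circ R\simeq\Psi_\Sigma\circ\kappa_P$.

The proof of Prop. \ref{prop:radon} applies with $\HH_\bullet(\A_k)\otimes\Lambda_{P^*}$ replaced by $\sH_{P^*}(\A_k\otimes_\Sigma D(P^*))$. Applying $\kappa_{P^*}$ to the resulting triangle proves the theorem.
\end{proof}

\end{document}
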